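\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mink}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ltag}{\lambda_{\rm tag}}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\title{Kac's spectral gap conjecture for the relativistic $N$-particle system,
with the exact large $N$ limit}
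\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies Kac's stochastic $N$-particle system for the relativistic Boltzmann equation. Pairs of massive particles collide at a rate proportional to their M\o ller velocity, and four-momentum is conserved. At any fixed energy per particle, the spectral gap is shown to be bounded below uniformly in $N$, for hard spheres and for a class of hard cross sections with or without angular cut-off. This is Kac's conjecture for relativistic collisions. For bounded cross sections, including hard spheres, the limit is identified: on symmetric functions, the gap converges to the gap of the linearized Boltzmann operator. The proof is an induction that halves the number of particles and uses no scale invariance. It rests on an approximate Poisson equation for one-particle observables, and on a sharp Hardy inequality for very energetic particles. Finally, the conjecture is shown to fail for bounded cross sections that vanish at high energy.
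\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{The relativistic particle system}~

Consider $N$ identical relativistic particles, described only by their momenta. Each pair collides at a rate given by a cross section times the M\o ller velocity of the pair, divided by $N-1$. A collision redraws the direction of the two momenta in their center of mass frame. This Markov process is Kac's model for the space homogeneous relativistic Boltzmann equation \cite{CK}. The same collision rule is used, cell by cell, in stochastic simulations of relativistic gases \cite{XG}.

The process is reversible with respect to the microcanonical distribution. For his original model, Kac \cite{Kac} conjectured that the spectral gap stays bounded away from zero as $N\to\infty$. His aim was to connect the relaxation rate of the particle system with that of the kinetic equation.

\paragraph{Context}~

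Three methods are known to produce $N$-uniform gaps for collision processes.
\begin{enumerate}[(i)]
\item The \emph{algebraic method} computes the spectrum by representation theory \cite{Mas}. It needs collisions that act linearly on the velocities.
\item The \emph{inductive method} freezes one particle and compares the gaps for $N$ and $N-1$ particles. It goes back to the martingale method of Lu and Yau \cite{LY}, and was developed for Kac's model in \cite{Jan,CCL03}. In the Newtonian case, a translation and a dilation bring the remaining particles back to the original momentum and energy.
\item The \emph{finite size method} of Caputo \cite{Cap} reduces the problem to three or four particles. It is designed for constant collision rates, and needs a bound that is uniform in the conserved quantities.
\end{enumerate}

\paragraph{Literature}~

\emph{Newtonian collisions, constant rates.} Kac's conjecture was proved by Janvresse \cite{Jan}. The gap was computed in \cite{CCL03,Mas}, and in \cite{CGL} for three-dimensional collisions. Other notions of convergence have been studied as well: see \cite{Rou} for the Wasserstein distance, and the recent works \cite{JM,GWX} for total variation and entropy production.

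\emph{Newtonian hard spheres.} The rate now vanishes with the relative velocity, which makes the problem much harder. Carlen, Carvalho and Loss proved the conjecture for a one-dimensional model in \cite{CCL14}, and in dimension three in \cite{CCL20}. Their induction relies on the homogeneity of the rate. It gives a lower bound on the gap, and does not identify its limit. Uniform relaxation for chaotic data was obtained by Mischler and Mouhot \cite{MM}.

\emph{Relativistic collisions, $N=+\infty$.} The linearized operator was analyzed by Dudy\'nski and Ekiel-Je\.zewska \cite{DEJ}. For the nonlinear equation we refer to \cite{GS,SY}.

\emph{Relativistic collisions, $N<+\infty$.} We know of no earlier $N$-uniform bound on the gap.

\paragraph{Motivation of the paper}~

We prove {\bf Kac's conjecture for relativistic collisions}, and we {\bf compute the limit of the gap}. Two features of the model put it outside the methods above.
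\begin{enumerate}[(i)]
\item \emph{There is no scale invariance.} Subsystems with different energies are different processes. A cold or strongly boosted subsystem has an arbitrarily small gap.
\item \emph{The collision frequency is bounded.} A very energetic Newtonian hard sphere collides almost at once. A relativistic one waits for a time of order one. Such particles therefore contribute spectrum of the same order as the gap, and this spectrum has to be located exactly.
\end{enumerate}

\paragraph{Summary of results}~

Let $\Delta_N$ be the gap of the $N$-particle system, and $\Delta_N^{\rm sym}$ its gap on symmetric functions. Let $\lambda$ be the gap of the linearized Boltzmann operator, and $\ltag$ that of a tagged particle in a gas at equilibrium. For hard spheres, and more generally under assumption \eqref{eq:H} below,
\[
\boxed{\;\lim_{N\to\infty}\Delta_N^{\rm sym}=\lambda>0,\qquad
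\lim_{N\to\infty}\Delta_N=\min(\lambda,\ltag)>0 .\;}
\]
Write $\lambda_*$ for either limit, and $\calE$ for the Dirichlet form. The first ingredient of the proof is the inequality
\[
\sum_{i=1}^N\Var\big(\E[f\mid p_i]\big)\le\frac{1}{\lambda_*}\,\calE(f)+\text{errors},
\]
obtained by solving a Poisson equation approximately. Revealing half of the particles one at a time then leads to
\[
\boxed{\;\tau_N\le\frac12\,\tau_{N/2}+\frac1{2\lambda_*}+\text{errors}\;}
\]
for the relaxation time $\tau_N$. The factor $1/2$ makes this recursion stable, so the errors do not have to be summable. They come from very energetic particles, and the second ingredient is a Hardy inequality that controls these particles. To obtain the exact limit we also use two classical tools: a one-block estimate in the sense of Guo, Papanicolaou and Varadhan \cite{GPV}, and IMS localization \cite{CFKS}.

\paragraph{Contents}~

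Section~\ref{sec:not} defines the model and states the results. Section~\ref{sec:fixed} treats systems of fixed size. Section~\ref{sec:one} proves the one-particle inequality, and Section~\ref{sec:hardy} the Hardy inequality. The induction is carried out in Section~\ref{sec:proofs}.

\section{Notation and precise results}\label{sec:not}

\subsection{Relativistic kinetic theory}

The mass and the speed of light equal $1$. A particle is a four-vector $p=(p^0,\vec p)$ with $p^0=\sqrt{1+|\vec p|^2}$. Its velocity is $v=\vec p/p^0$, and $\mathrm d p$ is Lebesgue measure in $\vec p\in\R^3$. We write $|\cdot|$ for euclidean norms, and $\mink pq=p^0q^0-\vec p\cdot\vec q$. For particles $p,q$ with velocities $v,v_*$, the number $\gamma=\mink pq\ge1$ satisfies
\begin{equation}\label{eq:gamma}
\frac{\gamma}{p^0q^0}=1-v\cdot v_*=\frac{|v-v_*|^2}{2}+\frac1{2(p^0)^2}+\frac1{2(q^0)^2}.
\end{equation}
The \emph{M\o ller velocity} is $b(p,q)=\sqrt{\gamma^2-1}/(p^0q^0)$. Since $\gamma-1\le\sqrt{\gamma^2-1}\le\gamma$,
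\begin{equation}\label{eq:b}
1-v\cdot v_*-\frac1{p^0}\le b(p,q)\le 1-v\cdot v_*\le2 .
\end{equation}

The pairs $(p,q)$ with a given sum $P$ form the \emph{collision sphere} of $P$. It is parametrized by the direction $\omega\in\mathbb S^2$ of $\vec p$ in the rest frame of $P$. Let $u$ be the uniform probability in $\omega$. We recall three standard facts (see \cite{CK}).
\begin{enumerate}[(i)]
\item $\gamma$ is constant on the sphere, and exchanging $p$ and $q$ is the map $\omega\mapsto-\omega$.
\item $p^0$ is affine in $\omega$. Under $u$, it is therefore uniform on an interval centered at $P^0/2$.
\item The two-body phase space formula reads
\begin{equation}\label{eq:phase}
\frac{\mathrm d p\dd q}{p^0q^0}=2\pi\sqrt{1-4/\mink PP}\dd P\dd u .
\end{equation}
\end{enumerate}

A \emph{cross section} is a measurable function $\sigma(\gamma,\theta)\ge0$, where $\theta$ is the angle between the directions before and after the collision. Post-collisional quantities carry a prime. We set
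\[
Q\Phi(p,q)=\int\sigma(\gamma,\theta)\big(\Phi(p,q)-\Phi(p',q')\big)\,u(\mathrm d\omega'),
\qquad \bar\sigma(\gamma)=\int\sigma(\gamma,\theta)\,u(\mathrm d\omega').
\]
Unless stated otherwise, we assume that
\begin{equation}\label{eq:H}\tag{H}
\boxed{\;\sigma_-(\gamma)\le\sigma(\gamma,\theta)\le\sigma_+,
\qquad \sigma_\infty:=\lim_{\gamma\to\infty}\bar\sigma(\gamma)\ \text{exists},\;}
\end{equation}
where $\sigma_+$ is a constant and $\sigma_-$ is positive and nondecreasing on $(1,\infty)$. In particular $\sigma_\infty>0$. \emph{Hard spheres} correspond to constant $\sigma$. By \eqref{eq:phase}, the measure $b\dd p\dd q$ is uniform on each collision sphere. Hence $Q$ is bounded, symmetric and nonnegative in $L^2(b\dd p\dd q)$.

Let $\calT=\{\xi\in\R^4:\xi^0>0,\ \mink\xi\xi>1\}$, the interior of the convex hull of the mass shell. The \emph{J\"uttner distributions}, proportional to $\exp(-\mink\beta p)\dd p$, form an exponential family whose parameter set $\{\beta^0>|\vec\beta|\}$ is open. By \cite[Theorem~9.2]{BN}, each $\xi\in\calT$ is the mean of exactly one of them. We denote it by $\mu=\mu_\xi$; its parameter $\beta$ depends smoothly on $\xi$.

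For $\psi\in L^2(\mu)$, put $k_\psi=b\,Q(\psi\otimes1)$ and
\[
A\psi(p)=\int k_\psi(p,q)\,\mu(\mathrm d q),\qquad
B\psi(q)=\int k_\psi(p,q)\,\mu(\mathrm d p).
\]
The density of $\mu\otimes\mu$ is constant on collision spheres. It follows that $\|k_\psi\|_{L^2(\mu\otimes\mu)}\le4\sigma_+\|\psi\|$, that $A$ and $B$ are bounded and self-adjoint on $L^2(\mu)$, and that $A1=B1=0$. With $D(\Phi)=\int b\,\Phi\,Q\Phi\dd(\mu\otimes\mu)$, we have
\[
(\psi,A\psi)=D(\psi\otimes1),\qquad
(\psi,(A+B)\psi)=\tfrac12D(\psi\otimes1+1\otimes\psi).
\]
Up to sign, $A$ is the generator of a \emph{tagged particle} and $A+B$ is the \emph{linearized Boltzmann operator}. Their gaps are
\[
\ltag(\xi)=\inf_{\psi\perp1}\frac{(\psi,A\psi)}{\|\psi\|^2},\qquad
\lambda(\xi)=\inf_{\psi\perp1,\,p^0,\,\vec p}\frac{(\psi,(A+B)\psi)}{\|\psi\|^2}.
\]

\subsection{The particle system}

For $N\ge2$ and $\xi\in\calT$, the state space is
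\[
\Sigma_{N,\xi}=\{(p_1,\dots,p_N):p_1+\dots+p_N=N\xi\}.
\]
It is the smooth boundary of the convex body $\{\sum\vec p_i=N\vec\xi,\ \sum p_i^0\le N\xi^0\}$, hence a sphere of dimension $3N-4$. From now on, $\pi=\pi_{N,\xi}$ denotes the probability proportional to $\delta(\sum p_i-N\xi)\prod\mathrm d p_i$. The generator and the Dirichlet form are
\[
Lf=-\frac1{N-1}\sum_{i<j}b(p_i,p_j)\,Q_{ij}f,\qquad
\calE(f)=\frac1{2(N-1)}\sum_{i<j}\pi\Big[b(p_i,p_j)\int\sigma\,(f-f')^2\dd u\Big],
\]
where $Q_{ij}$ and the prime refer to a collision of the pair $(i,j)$. The measure $b(p_i,p_j)\pi$ is uniform on the collision spheres of this pair. Hence $L$ is self-adjoint in $L^2(\pi)$, and $\calE(f)=-\pi(fLf)$. The \emph{spectral gap} is
\[
\Delta_N(\xi)=\inf\big\{\calE(f): f\in L^2(\pi),\ \Var_\pi f=1\big\}.
\]
The gap $\Delta_N^{\rm sym}(\xi)$ is the same infimum over functions invariant under permutations of the particles. These definitions make sense for any cross section, bounded or not.

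Let $I$ be a set of $n\ge2$ particles, with mean four-momentum $\xi_I$. Given the particles outside $I$, those in $I$ have law $\pi_{n,\xi_I}$. Let $\calE_I(f)$ be the Dirichlet form of this $n$-particle system. Counting pairs gives
\begin{equation}\label{eq:sub}
\binom Nn^{-1}\sum_{|I|=n}\pi\big[\calE_I(f)\big]=\frac nN\,\calE(f).
\end{equation}

\subsection{Results}

Fix an energy per particle $e>1$, and consider the gas in its rest frame: $\xi_e=(e,\vec0)$.

\begin{The}\label{th:main}
Assume \eqref{eq:H}. Then $\lambda(\xi_e)$ and $\ltag(\xi_e)$ are positive, and
\[
\lim_{N\to\infty}\Delta_N^{\rm sym}(\xi_e)=\lambda(\xi_e),\qquad
\lim_{N\to\infty}\Delta_N(\xi_e)=\min\big(\lambda(\xi_e),\ltag(\xi_e)\big).
\]
\end{The}

The uniform gap itself needs no upper bound on the cross section.

\begin{Cor}[Kac's conjecture]\label{cor:kac}
Let $\sigma(\gamma,\theta)\ge\sigma_-(\gamma)$, where $\sigma_-$ is positive and nondecreasing on $(1,\infty)$. Then $\inf_{N\ge2}\Delta_N(\xi_e)>0$.
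\end{Cor}

A lower bound at high energy is necessary.

\begin{Pro}\label{pro:soft}
If $\sigma$ is bounded and $\bar\sigma(\gamma)\to0$ as $\gamma\to\infty$, then $\Delta_N(\xi_e)$ and $\Delta_N^{\rm sym}(\xi_e)$ tend to $0$.
\end{Pro}

\begin{Rem}~
\begin{enumerate}[(i)]
\item Corollary~\ref{cor:kac} allows cross sections that vanish at low energy, grow at high energy, or have a non-integrable angular singularity.
\item The energy $e$ is arbitrary but fixed. We claim no rate of convergence in $N$, and no uniformity as $e\to1$ or $e\to\infty$.
\end{enumerate}
\end{Rem}

The two limits in Theorem~\ref{th:main} are proved together. In the \emph{general case} we put $\lambda_*=\min(\lambda(\xi_e),\ltag(\xi_e))$. In the \emph{symmetric case} all functions $f$ are symmetric, and $\lambda_*=\lambda(\xi_e)$. We call $(N,\xi)$ \emph{admissible} if $N$ is large enough and $|\xi-\xi_e|\le2N^{-1/4}$. In statements about admissible pairs, constants $c,C$ depend only on $e$ and $\sigma$, and $o(1)$ tends to $0$ as $N\to\infty$, uniformly in $\xi$ and in the functions involved.

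\section{Systems of fixed size}\label{sec:fixed}

Binary collisions generate every tangent direction, unless all the velocities lie on one line. This is the content of the next lemma, which is a qualitative form of the alignment inequality of Rousset \cite{Rou}.

\begin{Lem}\label{lem:align}
Let $v_1,\dots,v_n\in\R^3$ not lie on a line. Let $\alpha_1,\dots,\alpha_n\in\R^3$ be such that $\alpha_i-\alpha_j$ is parallel to $v_i-v_j$ whenever $v_i\ne v_j$. Then $\alpha_i=\alpha+s\,v_i$ for some $\alpha\in\R^3$ and $s\in\R$.
\end{Lem}
\begin{proof}
Say that $v_1,v_2,v_3$ are not on a line. Subtracting a family $\alpha+s v_i$, we may assume $\alpha_1=\alpha_2=0$. If $v_l$ is off the line through $v_1,v_2$, then $\alpha_l$ is parallel to two independent vectors, so $\alpha_l=0$. In particular $\alpha_3=0$. If $v_l$ is on that line, the same argument applies with $v_3$ and one of $v_1,v_2$ that differs from $v_l$.
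\end{proof}

\begin{Lem}\label{lem:fixed}
For each $n\ge2$ and each compact $K\subset\calT$, we have $\inf_{\xi\in K}\Delta_n(\xi)>0$.
\end{Lem}
\begin{proof}
For $n=2$ the state space is a single collision sphere, on which $b\sigma$ is bounded below, and the claim is clear. Let $n\ge3$. Call a configuration \emph{aligned} if its velocities lie on a line, or equivalently if its four-momenta lie in a two-dimensional subspace. Let $P_t$ be the transition kernel. All jump rates are bounded, and the rate of a pair is locally bounded below where $p_i\ne p_j$.

\emph{Non-aligned points.} Let $x$ be non-aligned. Let each pair whose velocities differ at $x$ collide once, in a fixed order. Write each collision as $\omega'=O\omega$ with $O\in SO(3)$; Haar measure in $O$ gives the law $u$. When all rotations equal the identity, the differential of the final state with respect to the rotations has as its range the sum of the planes
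\[
\{\delta\vec p_i=-\delta\vec p_j\perp v_i-v_j\}.
\]
By Lemma~\ref{lem:align}, the orthogonal complement of this sum is the normal space of $\Sigma_{n,\xi}$. The final state is thus a submersion onto $\Sigma_{n,\xi}$. The implicit function theorem gives $c>0$ and a neighborhood $U_x$ of $x$ in $\R^{3n}$ such that
\[
P_1(y,\cdot)\ge c\,\pi_{n,\xi'}(\cdot\cap U_x)
\qquad\text{for all $\xi'$ and all } y\in U_x\cap\Sigma_{n,\xi'}.
\]

\emph{Aligned points.} If $x$ is aligned, choose $i,j$ whose velocities are distinct and consecutive on the line. The velocity of $p_i+p_j$ lies strictly between them, so no other $p_l$ is proportional to $p_i+p_j$. Any collision of $(i,j)$ with $\omega'\ne\pm\omega$ then gives a non-aligned point $x'$. Hence $P_1(y,U_{x'})$ is bounded below for $y$ near $x$.

\emph{Conclusion.} In the rest frame of $\xi$, aligned points have the form $\vec p_i=s_i\omega$, where $(s_i)$ ranges over a sphere of dimension $n-2$. They form a smooth image of a compact manifold of dimension $n\le(3n-4)-2$. Their complement in $\Sigma_{n,\xi}$ is therefore connected. Fix a point $z$ in this complement. Any other point of it is joined to $z$ by a finite chain of sets $U_x$, in which consecutive sets meet on $\Sigma_{n,\xi}$. These intersections have $\pi_{n,\xi'}$-measure bounded below for $\xi'$ near $\xi$. The process also stays still for a unit time with probability bounded below. By compactness there are $T,c>0$ such that
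\[
P_T(y,\cdot)\ge c\,\pi_{n,\xi'}(\,\cdot\mid U_z)
\]
for all $\xi'$ near $\xi$ and all $y\in\Sigma_{n,\xi'}$. For a reversible process, this Doeblin condition gives a gap of at least $c/T$. It remains to cover $K$ by finitely many such neighborhoods.
\end{proof}

\section{One-particle observables}\label{sec:one}

\subsection{The limiting operators}

The collision frequency is $\nu(p)=\int b(p,q)\bar\sigma(\mink pq)\,\mu_{\xi_e}(\mathrm d q)$. The mean velocity under $\mu_{\xi_e}$ vanishes. So \eqref{eq:b} and dominated convergence give
\begin{equation}\label{eq:nu}
\nu(p)\to\sigma_\infty\qquad\text{as } p^0\to\infty .
\end{equation}
We use two known facts. For a bounded cross section, $A+B-\nu$ is compact on $L^2(\mu_{\xi_e})$ \cite{DEJ}. If $\psi(p)+\psi(q)$ is almost everywhere a function of $p+q$, then $\psi$ is a linear combination of $1,p^0,\vec p$ (see \cite{CK,DEJ}).

\begin{Lem}\label{lem:lin}
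The functions $\lambda$ and $\ltag$ are continuous on $\calT$ and positive at $\xi_e$.
\end{Lem}
\begin{proof}
Identify $\mu$ with its density, and put $h=\psi\sqrt\mu$. Multiplication by $\sqrt\mu\otimes\sqrt\mu$ commutes with $Q$, so
\[
D(\psi\otimes1)=\int b\,(h\otimes\sqrt\mu)\,Q(h\otimes\sqrt\mu)\dd p\dd q ,
\]
and similarly for $D(\psi\otimes1+1\otimes\psi)$. The functions $\sqrt{\mu_\xi}$ and $p\sqrt{\mu_\xi}$ are continuous in $L^2(\mathrm d p)$ with respect to $\xi$. Both quadratic forms in $h$, and the orthogonality constraints, are thus norm continuous in $\xi$. This proves continuity.

For positivity, the forms increase with $\sigma$, so we may assume $\sigma=\sigma_-(\gamma)$ with $\sigma_-$ continuous. Then $\nu$ is continuous and positive, and $\inf\nu>0$ by \eqref{eq:nu}. Weyl's theorem and the two facts above give $\lambda(\xi_e)>0$. Next, $Q$ commutes with the exchange of $p$ and $q$, and it is multiplication by $\sigma_-$ on antisymmetric functions. Hence
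\[
(\psi,A\psi)\ge\frac14\int b\,\sigma_-\big(\psi(p)-\psi(q)\big)^2\dd(\mu\otimes\mu).
\]
The right side is the form of $\nu/2$ minus a Hilbert--Schmidt operator, and it vanishes only on constants. So $\ltag(\xi_e)>0$.
\end{proof}

\subsection{Equivalence of ensembles}

Let $\rho_n$ be the density on $\R^4$ of the sum of $n$ independent particles with law $\mu_\xi$. By \eqref{eq:phase}, $\rho_2(P)\le C(P^0)^2\exp(-\mink\beta P)$, so $\rho_2$ is bounded. The local limit theorem for densities \cite[Theorem~19.1]{BR} then gives
\begin{equation}\label{eq:llt}
\sup_{y\in\R^4}\big|n^2\rho_n(n\xi+\sqrt n\,y)-g_\xi(y)\big|\to0,
\end{equation}
where $g_\xi$ is the centered Gaussian density with the covariance of $\mu_\xi$. The Fourier proof of \eqref{eq:llt} is uniform for $\xi$ in a compact set $K\subset\calT$, since $\rho_2$ is continuous in $L^1\cap L^2$ with respect to $\xi$, and so are its moments.

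The law of $k\le n-4$ particles under $\pi_{n,\xi}$ has density
\[
r_{n,k}=\rho_{n-k}(n\xi-p_1-\dots-p_k)\big/\rho_n(n\xi)
\]
with respect to $\mu_\xi^{\otimes k}$. From \eqref{eq:llt} we obtain, for large $n$ and uniformly in $\xi\in K$,
\begin{gather}
r_{n,k}\le C_K\quad\text{for } k\le 3n/4, \label{eq:half}\\
r_{n,2}\le1+o(1),\qquad
r_{n,1}=1+o(1)\ \text{ on }\{p^0\le n^{2/5}\}. \label{eq:two}
\end{gather}

\subsection{An approximate Poisson equation}

\begin{Pro}\label{pro:one}
Let $(n,\xi)$ be admissible and $f\in L^2(\pi_{n,\xi})$. Then
\[
\sum_{i=1}^n\Var\big(\pi[f\mid p_i]\big)\le\Big(\frac1{\lambda_*}+o(1)\Big)\calE(f)
+o(1)\,\pi(f^2)+2\pi\big[f^2\,\#\{i:p_i^0>n^{2/5}\}\big].
\]
\end{Pro}
\begin{proof}
Let $\mathcal H$ be the space of families $\psi=(\psi_1,\dots,\psi_n)\in L^2(\mu)^n$ such that each $\psi_i$ is orthogonal to $1$, and $\sum_i\psi_i$ is orthogonal to $p^0$ and $\vec p$. Its norm is given by $\|\psi\|^2=\sum\|\psi_i\|^2$. In the symmetric case we also require $\psi_1=\dots=\psi_n$. Define
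\[
(\bA\psi)_i=A\psi_i+\frac1{n-1}\sum_{j\ne i}B\psi_j .
\]
This self-adjoint operator acts as $A+B$ on constant families, and as $A-B/(n-1)$ on families with zero sum. It therefore preserves $\mathcal H$. By Lemma~\ref{lem:lin}, $\bA\ge\lambda_*-o(1)$ on $\mathcal H$.

For $\psi\in\mathcal H$ let $\Psi=\sum_i\psi_i(p_i)$. We need two properties of $\Psi$. First, by \eqref{eq:two},
\begin{equation}\label{eq:EPsi}
\calE(\Psi)\le\frac{1+o(1)}{n-1}\sum_{i<j}D(\psi_i\otimes1+1\otimes\psi_j)
=(1+o(1))\,(\psi,\bA\psi).
\end{equation}
Second, write $k_{\psi_i}(p,q)=A\psi_i(p)+B\psi_i(q)+k_i^\circ(p,q)$. The kernel $k_i^\circ$ has zero $\mu$-mean in each variable, and
\begin{equation}\label{eq:poisson}
-L\Psi=\frac1{n-1}\sum_{i\ne j}k_{\psi_i}(p_i,p_j)=\sum_i(\bA\psi)_i(p_i)+R,
\qquad R=\frac1{n-1}\sum_{i\ne j}k_i^\circ(p_i,p_j).
\end{equation}
Divide the particles into three groups of nearly equal sizes, and sort the terms of $R$ by the groups of $i$ and $j$. This splits $R$ into six sums, each involving at most $3n/4$ particles. By \eqref{eq:half}, each sum can be estimated under $\mu^{\otimes n}$. Under that law, terms with different pairs $\{i,j\}$ are orthogonal. Hence
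\begin{equation}\label{eq:R}
\pi(R^2)\le\frac{C}{n^2}\sum_{i\ne j}\|\psi_i\|^2\le\frac Cn\|\psi\|^2 .
\end{equation}

Now let $m=\pi(f)$ and $F_i=r_{n,1}\,(\pi[f\mid p_i=\cdot\,]-m)$, so that
\[
(F_i,\varphi)=\pi\big[(f-m)\varphi(p_i)\big]\qquad\text{for all }\varphi\in L^2(\mu).
\]
Since $\sum p_i$ is constant under $\pi$, the family $F$ belongs to $\mathcal H$. Choose $\psi=\bA^{-1}F$. By \eqref{eq:poisson}, the Cauchy--Schwarz inequality, \eqref{eq:EPsi} and \eqref{eq:R},
\[
\|F\|^2=\pi\big[(f-m)(-L\Psi-R)\big]
\le\Big(\frac1{\lambda_*}+o(1)\Big)^{1/2}\calE(f)^{1/2}\|F\|
+\frac C{\sqrt n}\,\pi(f^2)^{1/2}\|F\| .
\]
Thus $\|F\|^2\le(\lambda_*^{-1}+o(1))\calE(f)+o(1)\pi(f^2)$.

It remains to compare $\|F\|^2$ with $\sum_i\pi[(\pi[f\mid p_i]-m)^2]$. By \eqref{eq:two}, the events $\{p_i^0\le n^{2/5}\}$ contribute at most $(1+o(1))\|F\|^2$. By Jensen's inequality, their complements contribute at most
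\[
2\sum_i\pi\big[f^2\one_{p_i^0>n^{2/5}}\big]+2m^2n\,\pi(p_1^0>n^{2/5}).
\]
The last term is $o(1)\pi(f^2)$, by \eqref{eq:half} and the exponential tail of $\mu$.
\end{proof}

\section{A Hardy inequality and its sharp constant}\label{sec:hardy}

\subsection{The Hardy inequality}

On a collision sphere of high energy, the states in which one particle has low energy have small measure. A function concentrated on these states must have a large Dirichlet form. For $a\ge1$, put
\[
\nu_i^a=\frac1{N-1}\sum_{j}b(p_i,p_j)\one_{p_j^0\le a}.
\]
By \eqref{eq:b},
\begin{equation}\label{eq:nui}
\nu_i^a\ge\frac1N\sum_j(1-v_i\cdot v_j)\one_{p_j^0\le a}-\frac1{p_i^0}.
\end{equation}

\begin{Lem}\label{lem:hardy}
For all $a\ge1$ and $\eps>0$, the following holds for every large enough $E$, uniformly in $N$ and $\xi$. If $w:(0,\infty)\to[0,1]$ is nondecreasing and $w(4s)\le4^9w(s)$ for all $s$, then for all $f\in L^2(\pi)$,
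\[
\sigma_\infty\,\pi\Big[f^2\sum_{i:\,p_i^0\ge E}w(p_i^0)\,\nu_i^a\Big]
\le(1+\eps)\,\calE(f)+\eps\,\pi\Big[f^2\sum_iw(p_i^0)\Big].
\]
\end{Lem}
\begin{proof}
Consider a collision sphere with $P^0\ge E\ge4a$, and its subsets
\[
\calC=\{\min(p^0,q^0)\le a\},\qquad \calM=\{\min(p^0,q^0)\ge P^0/4\}.
\]
Suppose that $\calC$ is not empty. Then $p^0$ is uniform on an interval that contains $[a,P^0-a]$ and is contained in $[0,P^0]$. So $u(\calC)\le4a/E$ and $u(\calM)\ge1/2$. Moreover \eqref{eq:gamma}, applied at a point of $\calC$, gives $\gamma\ge E/(4a)$. For large $E$, the total cross section $\bar\sigma(\gamma)$ is thus close to $\sigma_\infty$, and $\sigma\ge\sigma_-(2)$.

Let $d(f)=\frac12\iint\sigma(f-f')^2\dd u\dd u$. Keeping only the jumps between $\calC$ and its complement,
\[
d(f)\ge\int_{\calC}\int_{\calC^c}\sigma\,(f^2-2ff')
\ge\bar\sigma(\gamma)\int_{\calC}f^2\dd u-3\sigma_+\sqrt{u(\calC)}\int f^2\dd u .
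\]
Integrating $u(f)^2\le2f^2+2(f-u(f))^2$ over $\calM$ gives
\[
\int f^2\dd u\le5\Var_uf+4\int_{\calM}f^2\dd u
\le\frac{5\,d(f)}{\sigma_-(2)}+4\int_{\calM}f^2\dd u .
\]
Let $\eps'=\eps/(2\cdot4^9)$. For large $E$, the last two displays imply
\begin{equation}\label{eq:sphere}
\sigma_\infty\int_{\calC}f^2\dd u\le(1+\eps')\,d(f)+\eps'\int_{\calM}f^2\dd u .
\end{equation}
This is trivially true when $\calC$ is empty.

Apply \eqref{eq:sphere} to the pair $(i,j)$, multiply by $w(P^0)\one_{P^0\ge E}\le1$, and integrate against $b(p_i,p_j)\pi$. Then sum over $i<j$ and divide by $N-1$. On the left, use $w(P^0)\ge w(\max(p_i^0,p_j^0))$. In the last term, use $b\,w(P^0)\le2\cdot4^9w(p_i^0)$ on $\calM$.
\end{proof}

For $k\in\{8,9\}$, let
\[
W_k=\sum_{i=1}^N\min\big(1,(p_i^0/N^{1/8})^k\big).
\]

\begin{Lem}\label{lem:crude}
If $(N,\xi)$ is admissible, then $\pi(f^2W_k)\le C\,\calE(f)+CN^{1-k/8}\,\pi(f^2)$.
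\end{Lem}
\begin{proof}
Take $a=4e$. Since $\xi^0\le2e$, at least half of the particles have energy at most $a$. By \eqref{eq:gamma} and \eqref{eq:nui}, $\nu_i^a\ge1/(8a^2)$ whenever $p_i^0\ge8a^2$. Apply Lemma~\ref{lem:hardy} with $\eps=\sigma_\infty/(16a^2)$ and a fixed $E\ge8a^2$. The particles with energy below $E$ contribute at most $E^kN^{1-k/8}$ to $W_k$. The term $\eps\,\pi(f^2W_k)$ is then absorbed by the left side.
\end{proof}

\subsection{The sharp constant}

Let $G=\{i:p_i^0\ge N^{1/8}\}$, and let $\bar v=\frac1N\sum_jv_j$. A particle $i\in G$ collides at a rate close to $\sigma_\infty(1-v_i\cdot\bar v)$. The mean velocity $\bar v$ is not conserved, and in some configurations this rate is far below $\sigma_\infty$. However, for functions with bounded Dirichlet form, $\bar v$ points along the momentum of the remaining particles. That momentum is opposite to the momentum of $G$, which gives the following bound.

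\begin{Pro}\label{pro:sharp}
Let $(N,\xi)$ be admissible, and let $h\in L^2(\pi)$ vanish on $\{G=\emptyset\}$. Then
\[
\calE(h)\ge(\sigma_\infty-o(1))\,\pi(h^2).
\]
\end{Pro}
\begin{proof}
We may assume $\pi(h^2)=1$ and $\calE(h)\le\sigma_\infty$. Lemma~\ref{lem:crude} gives
\begin{equation}\label{eq:W8}
\pi(h^2W_8)\le C,\qquad\text{where}\quad W_8=|G|+\frac1N\sum_{j\notin G}(p_j^0)^8 .
\end{equation}
Conservation of energy also gives $|G|\le2eN^{7/8}$ in every configuration.

{\bf Step 1: Reduction to the mean velocity.} For $i\in G$, \eqref{eq:nui} and Markov's inequality give $\nu_i^a\ge1-v_i\cdot\bar v-4e/a-N^{-1/8}$. Apply Lemma~\ref{lem:hardy} with the weight that defines $W_8$, and keep only the terms $i\in G$ on the left. Use \eqref{eq:W8} and let $N\to\infty$; then let $a\to\infty$ and $\eps\to0$. We obtain
\[
\sigma_\infty\,\pi\Big[h^2\sum_{i\in G}(1-v_i\cdot\bar v)\Big]\le\calE(h)+o(1).
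\]
Let $\Pi=\sum_{i\in G}p_i$ and $z=\vec\Pi/\Pi^0$. The vector $z$ is a convex combination of the $v_i$, $i\in G$, and each $1-v_i\cdot\bar v$ is nonnegative. So the sum above is at least $1-z\cdot\bar v$. It suffices to prove
\begin{equation}\label{eq:goal}
\pi(h^2\,z\cdot\bar v)\le o(1).
\end{equation}
Let $\zeta=(N\xi-\Pi)/(N-|G|)$ be the mean four-momentum outside $G$. For large $N$ we have $\zeta^0\le2e$, and since $z\cdot\vec\Pi\ge0$,
\begin{equation}\label{eq:recoil}
z\cdot\vec\zeta\le2|\vec\xi|=o(1).
\end{equation}

{\bf Step 2: Sampling a block.} Fix a large integer $M$. Draw a configuration with law $h^2\pi$ and, independently, a uniform set $I$ of $M$ particles. Write $\E$ for the joint expectation. Let $\bar v_I$ be the mean velocity in $I$, and let $d_I\le1$ be the distance from $\bar v_I$ to the segment $[0,\vec\xi_I]$.

The set $I$ meets $G$ with probability at most $2eMN^{-1/8}$. Conditionally on not meeting $G$, it is a uniform sample from the complement of $G$. The variance bound for such a sample and \eqref{eq:W8} give
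\begin{equation}\label{eq:sample}
\E\min(1,|\xi_I-\zeta|)\le CM^{-1/2}+o(1).
\end{equation}
Now $z\cdot\bar v_I\le1$ and $z\cdot\bar v_I\le d_I+(z\cdot\vec\xi_I)_+$. By \eqref{eq:recoil} and \eqref{eq:sample},
\begin{equation}\label{eq:zd}
\pi(h^2\,z\cdot\bar v)=\E[z\cdot\bar v_I]\le\E\,d_I+CM^{-1/2}+o(1).
\end{equation}

{\bf Step 3: Cold blocks.} The point $\vec\xi_I/\xi_I^0$ belongs to $[0,\vec\xi_I]$, and it is the average of the $v_l$, $l\in I$, with weights proportional to $p_l^0$. By Jensen's inequality and \eqref{eq:gamma},
\[
d_I^2\le\frac1{M^2}\sum_{j,l\in I}p_j^0p_l^0|v_j-v_l|^2
\le\frac2{M^2}\sum_{j,l\in I}\big(\mink{p_j}{p_l}-1\big)
=2\big(\mink{\xi_I}{\xi_I}-1\big).
\]
For $\eta>0$, let $K=\{\xi'\in\calT:\xi'^0\le2e+1,\ \mink{\xi'}{\xi'}\ge1+\eta\}$, a compact subset of $\calT$. The event $\{\xi_I^0>2e+1\}$ is controlled by \eqref{eq:sample}. Hence
\begin{equation}\label{eq:cold}
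\E\big[d_I\one_{\xi_I\notin K}\big]\le\sqrt{2\eta}+CM^{-1/2}+o(1).
\end{equation}

{\bf Step 4: The one-block estimate.} For any $\xi'\in\calT$, the mean velocity under $\mu_{\xi'}$ lies in $[0,\vec\xi']$. Indeed, both vectors vanish if $\vec\beta=0$. Otherwise both are parallel to $\vec\beta$. Up to the same positive factor, their scalar products with $\vec\beta$ are
\[
\int\frac{\vec\beta\cdot\vec p}{p^0}\,\sinh(\vec\beta\cdot\vec p)\exp(-\beta^0p^0)\dd p
\quad\text{and}\quad
\int(\vec\beta\cdot\vec p)\sinh(\vec\beta\cdot\vec p)\exp(-\beta^0p^0)\dd p ,
\]
and the first lies between $0$ and the second. Splitting the block into two halves and using \eqref{eq:half}, we get $\pi_{M,\xi'}(d_I)\le C_\eta M^{-1/2}$ for $\xi'\in K$ and large $M$.

Let $h_I$ be the conditional expectation of $h$ under $\pi$, given the particles outside $I$. Write $h^2\le2h_I^2+2(h-h_I)^2$. For the second term, apply Lemma~\ref{lem:fixed} in the block, and then \eqref{eq:sub}. This gives
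\begin{equation}\label{eq:block}
\E\big[d_I\one_{\xi_I\in K}\big]\le2C_\eta M^{-1/2}+C_{M,\eta}\frac MN\,\calE(h).
\end{equation}
Insert \eqref{eq:cold} and \eqref{eq:block} in \eqref{eq:zd}. Letting $N\to\infty$, then $M\to\infty$, then $\eta\to0$ proves \eqref{eq:goal}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Halving the number of particles}

Let $N'=\lceil N/2\rceil$, and define
\[
\tau_N=\sup\big\{1/\Delta_N(\xi):|\xi-\xi_e|\le N^{-1/4}\big\},
\]
with $\Delta_N^{\rm sym}$ in place of $\Delta_N$ in the symmetric case. By Lemma~\ref{lem:fixed}, $\tau_N$ is finite as soon as this ball is contained in $\calT$. Let $Y=\#\{i:p_i^0>N^{1/3}\}$.

\begin{Lem}\label{lem:halving}
For large $N$, $|\xi-\xi_e|\le N^{-1/4}$ and $f\in L^2(\pi_{N,\xi})$,
\[
\Var f\le\Big(\frac{N'}N\,\tau_{N'}+\frac1{2\lambda_*}+o(1)\Big)\calE(f)
+o(1)\,\pi(f^2)+3\,\pi(f^2Y).
\]
The $o(1)$ terms do not depend on $\tau_{N'}$.
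\end{Lem}
\begin{proof}
Fix an ordering of the particles. Let $\calF_j$ be generated by the first $j$ particles, and let $f_j=\pi[f\mid\calF_j]$. The mean four-momentum $\xi_j$ of the other $N-j$ particles is $\calF_j$-measurable. Put $J=N-N'$ and
\[
\delta=N'^{-1/4}-N^{-1/4}\ge cN^{-1/4},\qquad T=\inf\{j:|\xi_j-\xi|>\delta\}.
\]
By orthogonality of martingale increments,
\begin{equation}\label{eq:mart}
\Var f=\sum_{j<J}\pi\big[\one_{T>j}(f_{j+1}-f_j)^2\big]
+\pi\big[\one_{T>J}(f-f_J)^2\big]+\pi\big[\one_{T\le J}(f-f_T)^2\big].
\end{equation}
We average this identity over all orderings and bound its three terms. In the symmetric case, $f$ remains symmetric in the unrevealed particles.

\emph{First term.} On $\{T>j\}$, the pair $(n,\xi_j)$ with $n=N-j$ is admissible. Also $n^{2/5}\ge N^{1/3}$. Averaging over the label of the next particle produces $1/n$ times the left side of Proposition~\ref{pro:one}, for the system of unrevealed particles. By \eqref{eq:sub}, the $j$-th summand is on average at most
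\[
\Big(\frac1{\lambda_*}+o(1)\Big)\frac{\calE(f)}N+\frac{o(1)\,\pi(f^2)+2\pi(f^2Y)}{n}.
\]
There are $J\le N/2$ summands, and $n\ge N/2$ in each of them.

\emph{Second term.} On $\{T>J\}$ we have $|\xi_J-\xi_e|\le N'^{-1/4}$. By the definition of $\tau_{N'}$ and \eqref{eq:sub}, this term is on average at most $\tau_{N'}(N'/N)\,\calE(f)$.

\emph{Third term.} It is at most $\pi[\one_{T\le J}f^2]$, because $f_T$ is the conditional expectation of $f$ on $\{T\le J\}$. Now fix a configuration with $Y=0$, and let the ordering be uniformly random. Then $(\xi_j)$ is a martingale, and $\xi_J$ is the mean of a sample of size $N'$ drawn without replacement. Its variance is at most
\[
\frac1{N'N}\sum_i|p_i|^2\le\frac{2N^{1/3}\xi^0}{N'}\le CN^{-2/3}.
\]
By Doob's inequality, $T\le J$ has probability at most $CN^{-1/6}$. The third term is thus on average at most $CN^{-1/6}\pi(f^2)+\pi(f^2Y)$.
\end{proof}

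\subsection{Upper bounds}

The next lemma uses no lower bound on $\sigma$. All its quantities are taken at $\xi_e$.

\begin{Lem}\label{lem:upper}
Let $\sigma$ be bounded, with $\bar\sigma(\gamma)\to\sigma_\infty\ge0$. Then
\[
\limsup_{N\to\infty}\Delta_N^{\rm sym}\le\lambda\le\sigma_\infty,\qquad
\limsup_{N\to\infty}\Delta_N\le\min(\lambda,\ltag).
\]
\end{Lem}
\begin{proof}
Let $\psi=\one_{p^0>s}$ and $m_s=\mu(\psi)$. For $\Phi\ge0$ we have $D(\Phi)\le\int b\,\bar\sigma\,\Phi^2\dd(\mu\otimes\mu)$. With \eqref{eq:nu} this gives, as $s\to\infty$,
\[
(\psi,(A+B)\psi)\le\mu(\nu\psi)+2\sigma_+m_s^2=(\sigma_\infty+o(1))\,m_s .
\]
By the Cauchy--Schwarz inequality, the projection of $\psi$ on the span of $1,p^0,\vec p$ has squared norm $o(m_s)$. Hence $\lambda\le\sigma_\infty$.

Next let $\psi$ be orthogonal to $1,p^0,\vec p$, with $\|\psi\|=1$, and put $\Psi_k=\sum_{i\le k}\psi(p_i)$. The estimate \eqref{eq:EPsi} only uses \eqref{eq:two}, and gives
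\[
\calE(\Psi_N)\le(1+o(1))\,N\,(\psi,(A+B)\psi).
\]
We claim that $\Var_\pi\Psi_N\sim N$. By exchangeability,
\[
\Var_\pi\Psi_k=k\,a_N+k(k-1)\,c_N ,
\]
where $a_N=\Var_\pi\psi(p_1)$ and $c_N$ is the covariance of $\psi(p_1)$ and $\psi(p_2)$. Dominated convergence gives $a_N\to1$. Take $k=\lfloor N/2\rfloor$. Under $\mu^{\otimes k}$, the variables $\Psi_k/\sqrt k$ and $S=\sum_{i\le k}(p_i-\xi_e)/\sqrt k$ converge jointly to independent Gaussians, and $\Psi_k^2/k$ is uniformly integrable. By \eqref{eq:llt}, $r_{N,k}$ is uniformly close to a fixed bounded continuous function of $S$. So $\Var_\pi\Psi_k\sim k$. This forces $Nc_N\to0$, which proves the claim. Optimizing over $\psi$ gives $\limsup\Delta_N^{\rm sym}\le\lambda$.

Finally let $\psi\perp1$ and $\Psi=\psi(p_1)-\psi(p_2)$. Then $\Var_\pi\Psi\to2\|\psi\|^2$, and \eqref{eq:EPsi} gives $\calE(\Psi)\le2(\psi,A\psi)+o(1)$. Hence $\limsup\Delta_N\le\ltag$. We conclude with $\Delta_N\le\Delta_N^{\rm sym}$.
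\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By Lemmas~\ref{lem:lin} and~\ref{lem:upper}, we have $0<\lambda_*\le\sigma_\infty$, and it suffices to prove $\limsup\tau_N\le1/\lambda_*$. Let $|\xi-\xi_e|\le N^{-1/4}$, and let $f$ satisfy $\pi(f)=0$ and $\pi(f^2)=1$.

{\bf Step 1: A uniform bound.} Since $Y\le W_9$, Lemma~\ref{lem:crude} gives $\pi(f^2Y)\le C\calE(f)+o(1)$. Lemma~\ref{lem:halving} then yields
\[
1-o(1)\le\Big(\frac{N'}N\tau_{N'}+C\Big)\calE(f).
\]
Hence $\tau_N\le\frac34\tau_{N'}+C$ for all large $N$. Each $\tau_N$ is finite for large $N$, so $\tau:=\limsup\tau_N$ is finite.

{\bf Step 2: Localization.} Let $U=\sum_i(p_i^0)^8$. Let $\Theta$ equal $0$ on $\{U\le N^2\}$, equal a right angle on $\{U\ge N^{8/3}\}$, and be affine in $\log U$ in between. Put
\[
g=f\cos\Theta,\qquad h=f\sin\Theta .
\]
Then $g$ vanishes where $Y\ge1$, and $h$ vanishes where $G=\emptyset$. Both are symmetric if $f$ is.

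A collision of $(i,j)$ multiplies $U_{ij}=(p_i^0)^8+(p_j^0)^8$ by a factor between $2^{-7}$ and $2^7$. Therefore $|\Theta'-\Theta|\le CU_{ij}/(U\log N)$. Moreover $\sum_{i<j}(U_{ij}/U)^2\le N-1$, and
\[
(g-g')^2+(h-h')^2-(f-f')^2=2ff'\big(1-\cos(\Theta-\Theta')\big)
\le\tfrac12(f^2+f'^2)(\Theta-\Theta')^2 .
\]
The rates are bounded and reversible, so
\begin{equation}\label{eq:ims}
\calE(g)+\calE(h)\le\calE(f)+\frac{C}{(\log N)^2}.
\end{equation}
By \eqref{eq:half}, $\pi(U)\le CN$. Thus $\pi(g)^2=\pi(g-f)^2\le\pi(U>N^2)\le C/N$, and
\begin{equation}\label{eq:split}
\Var g+\pi(h^2)=1-o(1).
\end{equation}

{\bf Step 3: The exact constant.} Apply Lemma~\ref{lem:halving} to $g$, for which the term with $Y$ vanishes. Apply Proposition~\ref{pro:sharp} to $h$. With \eqref{eq:split} we obtain
\[
1-o(1)\le\Big(\frac\tau2+\frac1{2\lambda_*}+o(1)\Big)\calE(g)
+\Big(\frac1{\sigma_\infty}+o(1)\Big)\calE(h).
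\]
Use \eqref{eq:ims}, take the infimum over $f$ and $\xi$, and let $N\to\infty$. This gives
\[
\tau\le\max\Big(\frac\tau2+\frac1{2\lambda_*},\ \frac1{\sigma_\infty}\Big).
\]
Since $\tau$ is finite and $\lambda_*\le\sigma_\infty$, we conclude that $\tau\le1/\lambda_*$. \qed

\subsection{Proof of Corollary~\ref{cor:kac} and Proposition~\ref{pro:soft}}

The cross section $\min(1,\sigma_-)$ satisfies \eqref{eq:H}. Its gaps have a positive limit by Theorem~\ref{th:main}, and each of them is positive by Lemma~\ref{lem:fixed}. The measure $\pi$ does not depend on $\sigma$, and $\calE$ increases with $\sigma$. This proves Corollary~\ref{cor:kac}. Proposition~\ref{pro:soft} is the case $\sigma_\infty=0$ of Lemma~\ref{lem:upper}. \qed

\end{document}
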